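\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\detz}{\det\nolimits_{\zeta}}
\newcommand{\detp}{\det\nolimits_{p}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Zeta and Fredholm determinants: a short proof]
{Zeta and Fredholm determinants:\\ a short proof of the comparison formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a positive self-adjoint operator $L$ whose inverse lies in the
Schatten class of order $p$. By a theorem of Hartmann and Lesch, under
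suitable assumptions on the $\zeta$-function of $L$, the quotient
$\detz(L+z)/\detp(I+z\cdot L^{-1})$ is the exponential of the Taylor
polynomial of order $p-1$ of $\log\detz(L+z)$. We prove this by comparing
the constant terms at $s=0$ in one identity for
\[
   \frac{\zeta(s;L)-\zeta(s;L+z)}{s}.
\]
The same identity shows that $\detz(L+z)$ exists and gives the coefficients
of the polynomial. The proof shortens the subtraction argument of
Quine--Heydari--Song and Dowker. It uses no heat trace and no growth
condition on the $\zeta$-function, and it does not differentiate any series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{s.Intro}

An operator $L$ with eigenvalues $0<\lambda_1\le\lambda_2\le\ldots$ such
that $\sum\lambda_n^{-p}<\infty$ has two natural substitutes for a
characteristic polynomial. The first is the regularized Fredholm determinant
$\detp(I+z\cdot L^{-1})$ of the theory of trace ideals \cite{Sim77}, which is
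a Weierstra{\ss} product over the eigenvalues. The second is the
$\zeta$-determinant $\detz(L+z)=\exp(-\zeta'(0;L+z))$ of Ray and Singer
\cite{RS71}, which requires the analytic continuation of
$\zeta(s;L+z)=\sum(\lambda_n+z)^{-s}$ to $s=0$.

The main theorem of Hartmann and Lesch \cite[Sec.~4.2]{HL} compares the two:
\begin{equation}\label{eq.main}
  \detz(L+z)=\exp\Bigl(\sum_{j=0}^{p-1}\frac{z^j}{j!}\cdot
  \frac{d^j}{dz^j}\log\detz(L+z)\big|_{z=0}\Bigr)\cdot
  \detp(I+z\cdot L^{-1}).
\end{equation}
They assume that $\zeta(s;L)$ is meromorphic in $\C$, regular at $0$ and has
at most simple poles at $1,\ldots,p-1$, and that $\Gamma(s)\zeta(s;L)$ decays
rapidly in vertical strips. From the heat trace expansion and Hartogs'
theorem they deduce that $\zeta(s;L+z)$ is holomorphic in both variables near
$(0,0)$. They then compare the $p$-th $z$-derivatives of the logarithms of
the two determinants.

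Relations of this type have a longer history. Voros \cite[Eq.~(4.12)]{Vor87}
obtained one for spectra with a heat trace expansion. Deitmar
\cite[Sec.~1]{Dei} treats $p=1$ when $L^{\varepsilon-1}$ is trace class for
some $\varepsilon>0$. Illies \cite[Theorem~1]{Ill01} allows more general
regularizations; see the account in \cite[Sec.~1.1]{SS26}.

The shortest argument known to us is that of Quine, Heydari and Song
\cite{QHS93} and of Dowker \cite[Sec.~5]{Dow95}, as presented in
\cite[Sec.~7]{DK03}. In our notation, one forms
\begin{equation}\label{eq.old}
  \sum_n\Bigl((\lambda_n+z)^{-s}
     -\sum_{k=0}^{p-1}\binom{-s}{k}z^k\lambda_n^{-s-k}\Bigr)
\end{equation}
and computes its derivative at $s=0$ in two ways. To get \eqref{eq.main} from
this one has to
\begin{enumerate}
\item[(a)] show that \eqref{eq.old} converges uniformly in a neighbourhood of
  $s=0$;
\item[(b)] differentiate term by term and identify the result with the
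  logarithm of the Weierstra{\ss} product;
\item[(c)] differentiate the products $\binom{-s}{k}\zeta(s+k;L)$ at $s=0$.
\end{enumerate}
Step (a) needs $\sum\lambda_n^{\varepsilon-p}<\infty$ for some
$\varepsilon>0$, and this is not among the hypotheses of \cite{HL}. One must
either derive it from Landau's theorem on Dirichlet series with positive
coefficients, or work with $\det_{p+1}$ and return to $\detp$ afterwards.

The purpose of this note is to give a proof in which these steps do not
occur. We keep the subtraction of a Taylor polynomial, which is the idea of
the authors just cited, but we apply it to
\[
   \frac{1-(1+u)^{-s}}{s}.
\]
At $s=0$ this function is $\log(1+u)$, so at $s=0$ its Taylor remainder is by
definition the logarithm of a Weierstra{\ss} factor. Hence the logarithm of
the Fredholm determinant is the \emph{value} of the remainder series at
$s=0$, and there is no derivative to compute. A value can be found by
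approaching $0$ from the right, and for this $\sum\lambda_n^{-p}<\infty$ is
enough. The coefficients of the Taylor polynomial need not be computed
either.

Division by $s$ has precedents as well. The definitions in \cite{Ill01} are
in terms of constant Laurent coefficients, and in \cite[Secs.~4 and 6]{DK03}
a factor $\Gamma(s)$ plays a similar role in a computation with the heat
trace. What we contribute is the shortened argument. It gives
\eqref{eq.main} simultaneously for all $z\notin-\spec L$ and without the
decay assumption (Theorem~\ref{t.main}). The formula of \cite[Sec.~3.2]{HL}
for the derivatives in \eqref{eq.main} follows as Corollary~\ref{c.coeff}.
The proofs use only elementary function theory in one variable.

\section{Generalities}
\label{s.Gen}

\subsection{Notation}
For a function $f$ meromorphic near $a$, the residue and the constant term of
its Laurent series at $a$ are written $\Res_{s=a}f(s)$ and $\Pf_{s=a}f(s)$.
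Logarithms and powers of non-zero complex numbers are taken with
$-\pi<\arg\le\pi$. Thus
\begin{equation}\label{eq.power}
   (\lambda+z)^{-s}=\lambda^{-s}\,(1+z/\lambda)^{-s}
   \qquad\text{for }\lambda>0,\ z\neq-\lambda .
\end{equation}

\subsection{Standing assumptions}
\label{ss.SA}
We fix an integer $p\ge1$ and an invertible self-adjoint operator $L\ge0$ in
a separable Hilbert space, with $L^{-1}$ in the Schatten class of order $p$.
Its eigenvalues $0<\lambda_1\le\lambda_2\le\ldots$, repeated according to
multiplicity, then satisfy
\begin{equation}\label{eq.Schatten}
   \sum_n\lambda_n^{-p}<\infty .
\end{equation}
We assume that $\zeta(s;L)=\sum_n\lambda_n^{-s}$, $\Re s>p$, has a
meromorphic continuation to $\C$ which is regular at $0$ and has at most
simple poles at $1,\ldots,p-1$.

These are the hypotheses of \cite[Sec.~4.2]{HL} with the decay in vertical
strips left out.

\subsection{The two determinants}
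The regularized Fredholm determinant is the entire function
\begin{equation}\label{eq.detp}
  \detp(I+z\cdot L^{-1})=\prod_n\Bigl(1+\frac z{\lambda_n}\Bigr)
   \exp\Bigl(\sum_{k=1}^{p-1}\frac{(-1)^k}{k}
   \Bigl(\frac z{\lambda_n}\Bigr)^k\Bigr).
\end{equation}
For $z\notin-\spec L$ the series $\zeta(s;L+z)=\sum_n(\lambda_n+z)^{-s}$
converges absolutely for $\Re s>p$, by \eqref{eq.power} and
\eqref{eq.Schatten}. If it has a meromorphic continuation which is regular at
$0$, one sets
\[
  \log\detz(L+z):=-\zeta'(0;L+z),\qquad \detz(L+z):=e^{-\zeta'(0;L+z)} .
\]
Equivalently,
\begin{equation}\label{eq.detz}
   \log\detz(L+z)=-\Pf_{s=0}\frac{\zeta(s;L+z)}{s}.
\end{equation}
Choosing other arguments for finitely many of the numbers $\lambda_n+z$
changes $\zeta'(0;L+z)$ by an integer multiple of $2\pi i$, so it does not
affect the determinant.

\section{The $\zeta$-determinant of $L+z$ and the Fredholm determinant}
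\label{s.Main}

\subsection{The comparison formula}

\begin{theorem}\label{t.main}
Suppose that the Standing assumptions \ref{ss.SA} hold. For every
$z\in\C\setminus(-\spec L)$ the function $\zeta(s;L+z)$ continues
meromorphically to $\C$ and is regular at $s=0$. The function
$\log\detz(L+z)$ is holomorphic near $z=0$, and \eqref{eq.main} holds for all
$z\in\C\setminus(-\spec L)$. In particular, $\detz(L+z)$ extends to an entire
function, which satisfies \eqref{eq.main} on all of $\C$.
\end{theorem}

\begin{proof}
For $u\ne-1$ consider the entire function of $s$
\[
   g(s,u):=\frac{1-(1+u)^{-s}}{s},\qquad g(0,u)=\log(1+u).
\]
For $|u|<1$ it equals $\int_0^u(1+v)^{-s-1}dv$, so its Taylor coefficients
$c_k(s)$ at $u=0$ are polynomials in $s$. For an integer $q\ge p$ and
$u\neq-1$ define $r_q$ by
\begin{equation}\label{eq.Taylor}
   g(s,u)=\sum_{k=1}^{q-1}c_k(s)\,u^k+r_q(s,u).
\end{equation}
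The maximum principle, applied to $u^{-q}r_q(s,u)$, gives
\begin{equation}\label{eq.bound}
   |r_q(s,u)|\le C\,|u|^q\qquad\text{for }|u|\le\tfrac12,
\end{equation}
with $C$ uniform for $s$ in bounded sets.

Fix $z\notin-\spec L$. Put $u=z/\lambda_n$ in \eqref{eq.Taylor}, multiply by
$\lambda_n^{-s}$ and sum over $n$. For $\Re s>p$ this yields
\begin{equation}\label{eq.key}
  \frac{\zeta(s;L)-\zeta(s;L+z)}{s}
   =\sum_{k=1}^{q-1}c_k(s)\,\zeta(s+k;L)\,z^k+R_q(s,z),
\end{equation}
where $R_q(s,z):=\sum_n\lambda_n^{-s}\,r_q(s,z/\lambda_n)$. For bounded $s$
with $\Re s\ge p-q$, the terms of $R_q$ with $\lambda_n\ge\max(1,2|z|)$ have
modulus at most $C|z|^q\lambda_n^{-p}$, by \eqref{eq.bound}. Hence
$R_q(\cdot,z)$ is continuous for $\Re s\ge p-q$ and holomorphic for
$\Re s>p-q$. Since $q$ can be arbitrarily large, \eqref{eq.key} continues
$\zeta(s;L+z)$ meromorphically to $\C$.

Now take $q=p$. By \eqref{eq.key}, $R_p(\cdot,z)$ agrees for $\Re s>0$ with a
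function meromorphic in $\C$. This function tends to $R_p(0,z)$ as $s\to0+$,
so it is regular at $0$ and takes that value there. The right hand side of
\eqref{eq.key} thus has at most a simple pole at $0$, and therefore
$\zeta(s;L+z)$ is regular at $0$. Comparing the constant terms at $s=0$ in
\eqref{eq.key} and using \eqref{eq.detz}, we obtain
\begin{equation}\label{eq.log}
   \log\detz(L+z)=\log\detz(L)+\sum_{k=1}^{p-1}a_k\,z^k+R_p(0,z),
\end{equation}
where $a_k:=\Pf_{s=0}\bigl(c_k(s)\,\zeta(s+k;L)\bigr)$ does not depend on $z$.

Since $g(0,u)=\log(1+u)$, the $n$-th factor in \eqref{eq.detp} is
$\exp r_p(0,z/\lambda_n)$. Thus $\exp R_p(0,z)=\detp(I+z\cdot L^{-1})$.
Finally, by \eqref{eq.bound} and \eqref{eq.Schatten}, $R_p(0,z)$ is
holomorphic and $O(|z|^p)$ for $|z|<\lambda_1/2$. So $\log\detz(L+z)$ is
holomorphic near $z=0$, and the polynomial in \eqref{eq.log} is its Taylor
polynomial of order $p-1$. Exponentiating \eqref{eq.log} gives
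\eqref{eq.main}.
\end{proof}

\subsection{The coefficients and the conditions on the poles}

\begin{corollary}\label{c.coeff}
Suppose that the Standing assumptions \ref{ss.SA} hold. Then for every
$k\ge1$
\[
  \frac{d^k}{dz^k}\log\detz(L+z)\big|_{z=0}
  =(-1)^{k-1}(k-1)!\,\Bigl(\Pf_{s=k}\zeta(s;L)
     +H_{k-1}\Res_{s=k}\zeta(s;L)\Bigr),
\]
where $H_{k-1}=\sum_{j=1}^{k-1}1/j$.
\end{corollary}

\begin{proof}
The function $\zeta(s;L)$ is holomorphic for $\Re s>p$, and it is regular at
$p$ because it has a finite limit as $s\to p+$. The Standing assumptions
therefore remain true when $p$ is increased, and we may suppose that $k<p$.
The derivative is then $k!\,a_k$. The binomial series for $(1+v)^{-s-1}$
gives
\[
  c_k(s)=\frac1k\binom{-s-1}{k-1}
   =\frac{(-1)^{k-1}}{k}\prod_{j=1}^{k-1}\Bigl(1+\frac sj\Bigr)
   =\frac{(-1)^{k-1}}{k}\bigl(1+H_{k-1}\,s+O(s^2)\bigr).
\]
Multiply by $\zeta(s+k;L)$ and take the constant term.
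\end{proof}

Under the hypotheses of \cite{HL}, the number $(k-1)!\Res_{s=k}\zeta(s;L)$ is
the coefficient of $t^{-k}$ in the short time expansion of $\tr(e^{-tL})$.
This gives the form in which the corollary is stated in \cite[Sec.~3.2]{HL}.

\begin{remark}
(1) In the proof of Theorem~\ref{t.main} the conditions at $s=0,\ldots,p-1$
serve only to make $\zeta(s;L+z)$ regular at $0$. If \eqref{eq.detz} is taken
as the definition of $\log\detz$ in the presence of a pole, as suggested in
\cite[Sec.~3.2]{HL}, then the same proof gives \eqref{eq.main} for poles of
arbitrary order (compare \cite{Ill01}).

(2) For regularity at $0$ these conditions are also necessary. Assume only
that $\zeta(s;L)$ is meromorphic. By \eqref{eq.key} with $q=p$, the principal
part of $\zeta(s;L+z)$ at $s=0$ is that of
\[
  \zeta(s;L)-\sum_{k=1}^{p-1}s\,c_k(s)\,\zeta(s+k;L)\,z^k .
\]
Since $c_k(0)\ne0$, it vanishes for all $z\notin-\spec L$ if and only if
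$\zeta(s;L)$ is regular at $0$ and has at most simple poles at
$1,\ldots,p-1$.
\end{remark}

\end{document}
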